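\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Failure of critical estimates]{Failure of all critical estimates for the Euler equations with Riesz forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two-dimensional Euler equations with Riesz forcing,
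$$\partial_t\omega+u\cdot\nabla\omega=R\omega,$$
admit no a priori estimate at the scaling of $L^\infty$. Here $R$ is any non-trivial combination of first- and second-order Riesz transforms. Smooth data which are arbitrarily small in $L^1\cap L^\infty\cap H^1$ can produce, in an arbitrarily short time, an approximate small-scale copy of \emph{any} prescribed vorticity profile, and radial profiles can be maintained for a fixed time. In particular the vorticity cannot be bounded in $L^1_tBMO$, or even in $L^1_tB^0_{\infty,\infty}$, and generic continuous $H^1$ data have no solution in these classes. Along the way we show that small initial vorticity controls the velocity gradient along a particle path. Finally, we obtain the same norm inflation for inviscid resistive magnetohydrodynamics.
\end{abstract}

\maketitle

\section{Background}

The vorticity of an ideal fluid in the plane is transported by the flow. The resulting $L^\infty$ bound gives global regularity, and it gives Yudovich's theory of solutions with bounded vorticity \cite{Y}. This bound is lost when a linear non-local term of order zero is added:
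\begin{equation}\label{ER}
\partial_t\omega+u\cdot\nabla\omega=R\omega,\qquad u=\nabla^\perp\Delta^{-1}\omega,\qquad x\in\R^2 .
\end{equation}
For example, a force $Au$ in the momentum equation, with $A$ a constant matrix, leads to \eqref{ER} with $R$ a second-order Riesz transform. The same structure appears in magnetohydrodynamics and in viscoelastic models; see \cite{CV,E,EM}. Whether smooth solutions of \eqref{ER} are global is an open problem.

Since the norm of $R$ on $L^p$ is of order $p$, the available estimate is
\begin{equation}\label{Lp}
\|\omega(t)\|_{L^p}\le e^{Cpt}\|\omega_0\|_{L^p},\qquad 2\le p<\infty .
\end{equation}
As Elgindi stressed in \cite{E}, what one wants is an estimate in a space with the scaling of $L^\infty$, such as $BMO$. Indeed, by the logarithmic Sobolev inequality, a smooth solution continues for as long as $\int\|\omega\|_{BMO}\,dt$, or merely $\int\|\omega\|_{B^0_{\infty,\infty}}dt$, is finite \cite{BKM,KOT}. There is good reason to hope for such a bound. Transport alone keeps bounded data bounded, and the equation $\partial_t\omega=R\omega$ alone keeps them in $BMO$.

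Elgindi \cite{E} showed that the two effects together can leave $BMO$ in linear models with a prescribed discontinuous coefficient. For the nonlinear equation \eqref{ER}, the known results concern the $L^\infty$ norm. Elgindi and Masmoudi \cite{EM} proved that small data can reach size one in a short time, and Elgindi and Shikh Khalil \cite{ES} proved that they can become arbitrarily large. However, the large part of the leading-order solution in \cite{ES} varies slowly in $\log|x|$, and $BMO$ does not see it. The nonlinearity even weakens the growth there, which was read as a sign of global regularity. For the Euler equations themselves, the effect of a flow on $BMO$ was quantified in \cite{BK}, and Shikh Khalil \cite{SK} recently proved ill-posedness in $BMO$. In that setting no inflation can start from small bounded data.

In this paper we show that the hoped-for estimate is false for \eqref{ER}, in $BMO$ and in every other norm with that scaling. The reason is that bounded data put no restriction on what the solution looks like at small scales.

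\subsection{The main results}

Throughout, $R$ is the Fourier multiplier with symbol
\begin{equation}\label{symbol}
m(\xi)=\sum_{|k|\le2}m_ke^{ik\theta},\quad \xi=|\xi|e^{i\theta},\qquad m(-\xi)=\overline{m(\xi)},\qquad (m_1,m_2)\ne(0,0).
\end{equation}
Thus $R$ is any real combination of the identity, the Riesz transforms $R_j$ and their products $R_jR_k$, other than a multiple of the identity. Note that $m_0$ is real.

Let $\cD$ be the set of real functions in $C_c^\infty(\R^2)$ with mean zero. Let $Y$ be its completion in the norm
$$\|f\|_Y=N(f)+\|f\|_{L^1}+\|f\|_{\dot H^{-1}},\qquad N(f)^2=\|f\|_{L^\infty}^2+\|\nabla f\|_{L^2}^2 .$$
Elements of $Y$ are continuous, integrable $H^1$ vorticities with finite energy. A solution is \emph{smooth} on $[0,T]$ if $u\in C([0,T];H^k)$ for all $k$. We write $B$ for the unit disc in $\R^2$.

\begin{thm}\label{main}
Let $\bar\omega_0\in Y$ and $\delta>0$. There is $T\in(0,\delta)$ with the following property. For every $W\in C(\overline B)$ and every $\eps\in(0,T)$ there is $\omega_0\in\cD$ with
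$$\|\omega_0-\bar\omega_0\|_Y<\delta$$
whose solution of \eqref{ER} is smooth on $[0,T]$ and satisfies, for some $r\in(0,1)$ and some continuous functions $x(t)\in\R^2$ and $c(t)\in\R$,
\begin{equation}\label{zoom}
\big\|\omega(t,x(t)+r\,\cdot\,)-c(t)-e^{m_0t}W\big\|_{L^2(B)}<\eps
\end{equation}
at some time $t=t_*\in(0,\eps)$. If $W$ is radial, one can arrange that \eqref{zoom} holds for all $t\in[t_*,T]$.
\end{thm}

The size of $W$ is unrelated to $\delta$ and $T$. To draw the consequences, fix a radial $\varphi\in\cD$ supported in $B$ with $\|\varphi\|_{L^2}=1$, and put
\begin{equation}\label{semi}
[f]=\sup_{x\in\R^2,\ 0<r\le1}\Big|\int f(x+ry)\varphi(y)\,dy\Big| .
\end{equation}
Any seminorm which is invariant under translations and under $f\mapsto f(r\,\cdot)$, and which controls the single number $\int f\varphi$, controls $[f]$. In particular $[f]\lesssim\|f\|_{BMO}$, and one also has $[f]\lesssim\|f\|_{B^0_{\infty,\infty}}$. Taking $\bar\omega_0=0$ and $W$ a large multiple of $\varphi$ gives the following.

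\begin{cor}\label{inflation}
For every $\delta>0$ there is $T\in(0,\delta)$ such that, for every $K>1$, some $\omega_0\in\cD$ with $\|\omega_0\|_Y<\delta$ has a smooth solution on $[0,T]$ with
\begin{equation}\label{big}
[\omega(t)]>K\qquad\text{for all } t\in[T/K,\,T].
\end{equation}
\end{cor}

\emph{Remark:} For the force $Au$ the symbol is $A\xi^\perp\cdot\xi^\perp/|\xi|^2$, so we get a complete dichotomy. If the symmetric part of $A$ is a multiple of the identity, the vorticity obeys a maximum principle. For every other $A$ it obeys no critical estimate at all.

\medskip
The inflation can be realized by a single datum. By a \emph{weak solution} on $[0,T]$ we mean a distributional solution of the initial value problem with $u\in L^\infty(0,T;H^1)$. Every datum in $Y$ has a global weak solution, by the usual compactness argument.

\begin{thm}\label{generic}
\emph{(i)} For $\omega_0$ in a residual subset of $Y$, every weak solution on every interval $[0,T]$ has $\int_0^T[\omega(t)]\,dt=\infty$.

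\emph{(ii)} For $\omega_0$ in a dense subset of $Y$, there is $T>0$ such that every weak solution on $[0,T]$ has $[\omega(t)]=\infty$ for all $t\in(0,T]$. In particular $\omega(t)$ lies neither in $BMO$ nor in $B^0_{\infty,\infty}$ at any of these times.
\end{thm}

Equation \eqref{ER} also governs the small scales of the inviscid resistive MHD system
\begin{equation}\label{MHD}
\begin{gathered}
\partial_tu+u\cdot\nabla u+\nabla p=b\cdot\nabla b,\qquad
\partial_tb+u\cdot\nabla b=b\cdot\nabla u+\Delta b,\\
\dv u=\dv b=0 .
\end{gathered}
\end{equation}
Wu and Zhao \cite{WZ} proved mild ill-posedness in $L^\infty$ for its vorticity near a constant magnetic field. We obtain norm inflation in every critical norm.

\begin{thm}\label{mhd}
Corollary \ref{inflation} holds for the vorticity $\omega=\curl u$ of \eqref{MHD} on $\R^2$, with the constant initial magnetic field $b(0)=e_1$.
\end{thm}

\emph{Remark:} We do not decide whether a fixed smooth solution of \eqref{ER} can blow up. Our construction gives no lower bound on the scale $r$, so it also leaves open whether the factor $e^{Cpt}$ in \eqref{Lp} can be replaced by $pC(t)$. What it shows is that regularity cannot be proved by bounding a critical norm of $\omega$ in terms of the Yudovich norm of the data, even for small data and short times.

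\subsection{The idea of the proof of Theorem \ref{main}}

A very small blob of vorticity feels the rest of the fluid only through the velocity gradient $L(t)$ along its path. We nest many such blobs inside one another. Nested blobs were used to create large deformations by Bourgain and Li \cite{BL} and by Elgindi and Jeong \cite{EJ}, and widely separated layers are basic to the work of C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}. Here we use them as \emph{controls}.

The first step is to prescribe $L$. The deformation generated by $L$ traces a curve in the hyperbolic plane. We prove that any such curve can be approximately realized by small data, provided that it does not meet itself and is not too slow. This is a duality argument, in which the solution of the adjoint equation is continued to complex frequencies. Its formula in terms of the future and its formula in terms of the past have only one singular point in common, and this forces it to be a trigonometric polynomial. For $R=0$ the statement amounts to Walsh's theorem on polynomial approximation on arcs; holomorphic approximation is also behind the boundary control theorem of Glass and Horsin \cite{GH}.

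This first step already produces large vorticity, but spread over many scales. The second step is to rearrange it. We stretch the blob until it is very thin. A weak perturbation can then bend it before it has time to act on itself, and when the stretching is undone the bend becomes a shear of size one. Compositions of shears approximate every rearrangement.

In the last step we let the curve spiral rapidly. This spins the blob, which averages $R$ to the constant $m_0$. What remains is the Euler equation, for which radial profiles are steady.

\section{The proof of Theorem \ref{main}}

\subsection{The equation in a linear flow}

Let $X^k$ be the space with norm
$$\|f\|_k^2=\int(|\xi|^{-2}+|\xi|^{2k})|\hat f(\xi)|^2d\xi,$$
and let $X^\infty=\bigcap_kX^k$. Then $\|\omega\|_k$ is equivalent to $\|u\|_{H^{k+1}}$, and $\cD$ is dense in $X^k$. Let $\cD_*$ consist of the elements of $\cD$ which vanish near the origin.

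An \emph{ambient field} is a continuous divergence-free field $U(t,x)$ whose spatial derivatives of each order $\ge1$ are bounded. We consider
\begin{equation}\label{amb}
\partial_t\omega+(U+u)\cdot\nabla\omega+u\cdot\nabla\curl U=R\omega,\qquad u=\nabla^\perp\Delta^{-1}\omega,
\end{equation}
which is the curl of $\partial_tu+(U+u)\cdot\nabla u+u\cdot\nabla U+\nabla p=Ru$. The classical energy method applies, in both directions of time, because $R$ is bounded on every $H^k$. Data in $X^\infty$ have unique smooth solutions, which continue while $\|\omega\|_4$ stays bounded. If $\omega^a$ solves \eqref{amb} up to an error $f$, then $e=\omega-\omega^a$ satisfies
\begin{equation}\label{stab}
\Big|\frac{d}{dt}\|e\|_4\Big|\le C\big(1+\|\omega^a\|_5+\|e\|_4\big)\|e\|_4+\|f\|_4,
\end{equation}
where $C$ depends only on $R$ and on the bounds for the derivatives of $U$. So if the initial difference and $\int\|f\|_4\,dt$ are small enough, $\omega$ exists as long as $\omega^a$ does and stays close to it.

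A \emph{path} is a continuous function $L(t)$ with values in the real trace-free $2\times2$ matrices. If $U=L(t)x$ we say that $\omega$ is \emph{driven by $L$}; equation \eqref{ER} is the case $L=0$. Let $x(t)$ be the trajectory of $Lx+u$ with $x(0)=0$. The \emph{central gradient} of $\omega$ is the path
$$L(t)+\nabla u(t,x(t)).$$

Identify $\R^2$ with $\mathbb C$. A trace-free matrix acts by
$$Lx=\tfrac i2\,q\,x+d\,\bar x,$$
where $q=q(L)\in\R$ is its vorticity and $d=d(L)\in\mathbb C$ is its strain. Let $\dot F=LF$ with $F(0)\in SL_2(\R)$. We write the polar decomposition of $F^{-T}$ as
$$F^{-T}=e^{i\alpha}P_\gamma,\qquad P_\gamma\xi=\frac{\xi-\gamma\bar\xi}{\sqrt{1-|\gamma|^2}},\qquad\gamma\in\DD=\{|z|<1\}.$$
The vector $\eta=F^{-T}\xi$ solves $\dot\eta=\frac i2q\eta-d\bar\eta$. Comparing the coefficients of $\xi$ and $\bar\xi$ gives
\begin{equation}\label{shape}
\dot\gamma=d\,e^{-2i\alpha}(1-|\gamma|^2),\qquad
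\dot\alpha=\frac q2+\frac{\im(\bar\gamma\dot\gamma)}{1-|\gamma|^2}.
\end{equation}
We call $\gamma$ the \emph{shape curve}. Its speed, always measured in the hyperbolic metric $|dz|/(1-|z|^2)$, is $|d|$. We have $\gamma(s)=\gamma(t)$ exactly when $F(s)F(t)^{-1}$ is a rotation. Hence injectivity of $\gamma$ does not depend on the choice of $F(0)$.

If $\omega$ is driven by $L$, then $w(t,x)=\omega(t,F(t)x)$ solves
\begin{equation}\label{lag}
\partial_tw+V_\gamma w\cdot\nabla w=R_Fw,
\end{equation}
where $V_\gamma$ and $R_F$ are the multipliers with symbols $-i\xi^\perp/|P_\gamma\xi|^2$ and $m(F^{-T}\xi)$.

\begin{lemm}\label{nest}
Let $\omega$ be a smooth solution on $[0,T]$ driven by $L$.

\emph{(a)} Let $U_j$ be ambient fields, with derivative bounds uniform in $j$, which converge to $L(t)x$ uniformly on compact subsets of $[0,T]\times\R^2$. For large $j$ the solution of \eqref{amb} with field $U_j$ and datum $\omega(0)$ is smooth on $[0,T]$, and it converges to $\omega$ in $C([0,T];X^4)$.

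\emph{(b)} Let $\tilde\omega$ be a smooth solution on $[0,T]$ driven by the central gradient of $\omega$. For small $r$, the solution driven by $L$ with datum $\omega(0)+\tilde\omega(0,\cdot/r)$ is smooth on $[0,T]$ and has the form
$$\omega(t,x)+\tilde\omega_r\Big(t,\frac{x-x(t)}r\Big),\qquad\tilde\omega_r\to\tilde\omega\ \text{ in }C([0,T];X^4)\text{ as }r\to0 .$$
Its central gradient converges uniformly to that of $\tilde\omega$.
\end{lemm}

\begin{proof}
(a) By \eqref{lag}, $w\in C^1([0,T];X^5)$. Approximate it in this space by a finite sum $\sum c_i(t)g_i$ with $g_i\in\cD$, and return to the original coordinates. This gives a compactly supported $\omega^a$ which is as close as we like to $\omega$ in $C([0,T];X^5)$, and whose error for the field $Lx$ is as small as we like. Replacing $Lx$ by $U_j$ adds the error
$$\dv\big((U_j-Lx)\,\omega^a+(\curl U_j-q)\,u^a\big).$$
By interpolation $U_j\to Lx$ locally with all spatial derivatives, so this tends to zero in $L^1(0,T;X^4)$ by dominated convergence. Now apply \eqref{stab}.

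(b) Put $U=Lx+u$. Since $R$ commutes with translations and dilations, the displayed function is a solution exactly when $\tilde\omega_r$ solves \eqref{amb} with the field
$$U_r(t,y)=r^{-1}\big(U(t,x(t)+ry)-U(t,x(t))\big).$$
As $r\to0$ these fields converge to $\nabla U(t,x(t))y$ in the sense of (a). In the variable $y$ the total velocities converge locally in $C^2$. Hence so do the trajectories from the origin and the gradients along them.
\end{proof}

\subsection{Prescribing the linear flow}

The symbol of $\omega\mapsto\nabla u$ is $\Pi(\xi)=\xi^\perp\otimes\xi/|\xi|^2$. It has $q(\Pi)=1$ and $d(\Pi)=\frac i2e^{2i\theta}$. Its values span the trace-free matrices, and the even part of $m$ is $\ell(\Pi)$, where
$$\ell(L)=m_0\,q(L)+4\im\big(m_2\,d(L)\big).$$
If $m_1=0$, it follows that $R\omega=\ell(\nabla u)$ pointwise, and this constrains central gradients. We therefore let $\cB_T$ be the Banach space, with the supremum norm, of paths on $[0,T]$ such that
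\begin{equation}\label{compat}
q(0)=0,\qquad\text{and also}\quad\dot q=\ell(L)\quad\text{if }m_1=0 .
\end{equation}
If $\omega$ is driven by $L\in\cB_T$ and $\omega(0)\in\cD_*$, then its central gradient lies in $\cB_T$. Indeed, its vorticity is $q(t)+\omega(t,x(t))$, and $\frac d{dt}\omega(t,x(t))=R\omega(t,x(t))$.

Given $F(0)$, every $C^1$ curve $\gamma$ with the right starting point is the shape curve of a path in $\cB_T$. To see this, set $d=e^{2i\alpha}\dot\gamma/(1-|\gamma|^2)$. If $m_1=0$, then \eqref{shape} and \eqref{compat} form a globally Lipschitz system for $(\alpha,q)$. If $m_1\ne0$, we may choose $q$ freely subject to $q(0)=0$; when prolonging a path in this case, we keep $q$ constant. The resulting path depends continuously on $\gamma\in C^1$ and on the choice of $q$.

Let $\cU_T$ be the set of $L\in\cB_T$ whose shape curve is injective and for which
\begin{equation}\label{nonres}
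d(t)\notin\{-s\,\overline{m_2}:0\le s\le2\}\qquad\text{for all }t\in[0,T].
\end{equation}
In particular $d(t)\neq0$, so the shape curve is a regular embedded arc, and $\cU_T$ is open. We call $L\in\cU_T$ \emph{admissible} if $|d(t)|>2|m_2|$ for all $t$.

\begin{lemm}\label{adm}
\emph{(a)} All admissible paths lie in one component $\cU_T^*$ of $\cU_T$.

\emph{(b)} If $L\in\cB_{T_0}$ and $d(0)\notin\{-s\,\overline{m_2}:s\ge0\}$, then $L|_{[0,T]}\in\cU_T^*$ for all small $T$.

\emph{(c)} For each $T>0$, the values $q(T)$ of admissible paths are unbounded.
\end{lemm}

\begin{proof}
Take $F(0)=I$.

(a) Write $\gamma=\exp\beta$, using the hyperbolic exponential map at $0$. The speed of $\exp(\Lambda\beta)$ is nondecreasing in $\Lambda$ and is at least $\Lambda|\dot\beta|$. Increasing $\Lambda$ from $1$, we may thus assume $|\dot\beta|>2|m_2|$. As $s$ decreases from $1$ to $0$, the curves $\beta(st)/s$ remain injective, keep this bound, and converge in $C^1$ to $t\dot\beta(0)$. Such straight curves form a connected family. If $m_1\ne0$, we also contract $q$ to zero.

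(b) Fix $\Lambda\ge1$ with $\Lambda|d(0)|>2|m_2|$. For small $T$ the paths $sL$, $1\le s\le\Lambda$, satisfy \eqref{nonres}. Their shape curves have $\dot\gamma=s\,d(0)+o(1)$ as $T\to0$, so they are injective. The last of these paths is admissible.

(c) If $m_1\ne0$ then $q$ is free. If $m_1=0$, take $d(t)=3i\,\overline{m_2}\,e^{Mt}$ with $M$ large. Then
$$q(t)=12|m_2|^2\,\frac{e^{Mt}-e^{m_0t}}{M-m_0},$$
so $0\le q<2|d|$, and $q(T)\to\infty$ as $M\to\infty$. In a suitable fixed orthonormal basis, $L$ has zero diagonal and off-diagonal entries $|d|\pm q/2>0$. For $s>t$ all the entries of $F(s)F(t)^{-1}$ are therefore positive, and this matrix is not a rotation.
\end{proof}

Now let $L\in\cB_T$, $F(0)=I$ and $g\in\cD_*$. For small $h$ the solution driven by $L$ with datum $hg$ is smooth on $[0,T]$. By \eqref{lag},
$$w(t)=h\,E(t,D)g+O(h^2)\ \text{ in }X^4,\qquad E(t,\xi)=\exp\int_0^tm(F(s)^{-T}\xi)\,ds .$$
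Since $x(t)=O(h)$, its central gradient is
\begin{equation}\label{firstvar}
L+h\,\cT_Lg+O(h^2),\qquad \cT_Lg(t)=\frac1{(2\pi)^2}\int E(t,\xi)\,\Pi(F(t)^{-T}\xi)\,\hat g(\xi)\,d\xi .
\end{equation}
In particular $\cT_Lg\in\cB_T$. The next lemma is the heart of the proof.

\begin{lemm}\label{dense}
If $L\in\cU_T$, then $\cT_L(\cD_*)$ is dense in $\cB_T$.
\end{lemm}

\begin{proof}
Let $\nu$ be a finite measure on $[0,T]$, with values in the dual of the trace-free matrices, which annihilates $\cT_L(\cD_*)$. By the Hahn--Banach theorem it suffices to show that $\nu$ annihilates $\cB_T$. Write $\nu(dt,\eta)=\langle\nu(dt),\Pi(\eta)\rangle$. As a function of the angle of $\eta$, this contains only the Fourier modes $0$ and $\pm2$.

\emph{Step 1: the adjoint solution.} The function
$$G(\xi)=\int_{[0,T]}E(t,\xi)\,\nu(dt,F(t)^{-T}\xi)$$
is bounded and homogeneous of degree zero, and $\int G\hat g=0$ for all $g\in\cD_*$. So $\hat G$ is constant away from the origin. Being homogeneous of degree $-2$, it vanishes there. Hence $G$ is a bounded polynomial, that is, a constant $G_0$.

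Fix $t$ and $\eta=e^{i\theta}$, and put $\eta_s=F(s)^{-T}F(t)^T\eta$. Define
\begin{equation}\label{future}
\zeta(t,\theta)=\int_{(t,T]}e^{\int_t^sm(\eta_\sigma)d\sigma}\,\nu(ds,\eta_s).
\end{equation}
Since $G=G_0$, we also have
\begin{equation}\label{past}
\zeta(t,\theta)=G_0\,e^{-\int_0^tm(\eta_\sigma)d\sigma}-\int_{[0,t]}e^{-\int_s^tm(\eta_\sigma)d\sigma}\,\nu(ds,\eta_s).
\end{equation}
Note that $\zeta(t,\theta+\pi)=\overline{\zeta(t,\theta)}$.

\emph{Step 2: $\zeta$ is a trigonometric polynomial.} Let $s\mapsto p_s$ be the shape curve of $F(s)F(t)^{-1}$. It is a regular embedded $C^1$ arc with $p_t=0$. Put $\Gamma_+=\{p_s:s\ge t\}$ and $\Gamma_-=\{p_s:s\le t\}$. With $z=e^{2i\theta}$,
\begin{equation}\label{root}
\frac{\eta_s}{|\eta_s|}=e^{i\alpha_s}\,e^{i\theta}\Big(\frac{1-p_s/z}{1-\overline{p_s}\,z}\Big)^{1/2},
\end{equation}
where $\alpha_s$ is real and independent of $\theta$. If $\pm(s-t)\ge0$, then $0$ and $p_s$ are joined within $\Gamma_\pm$. So the square root extends from a neighborhood of the unit circle to a non-vanishing holomorphic function on $\DD\setminus\Gamma_\pm$.

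Split $\zeta$ into its even and odd parts under $\theta\mapsto\theta+\pi$:
$$\zeta=\zeta^0(z)+e^{i\theta}\zeta^1(z).$$
Both $m(\eta_s)$ and $\Pi(\eta_s)$ are Laurent polynomials in the quantity \eqref{root}. Hence \eqref{future} extends $\zeta^0$ and $\zeta^1$ holomorphically to $\DD\setminus\Gamma_+$, and \eqref{past} extends them to $\DD\setminus\Gamma_-$. The two extensions agree near the circle. They therefore agree on $\DD\setminus(\Gamma_+\cup\Gamma_-)$, which is connected. Since $\Gamma_+\cap\Gamma_-=\{0\}$, we obtain holomorphic functions on $\DD\setminus\{0\}$.

We claim that there is $c>0$, independent of $t$, such that each $z$ with $0<|z|<c$ satisfies
\begin{equation}\label{side}
|z-p_s|\ge c\,(|z|+|s-t|)
\end{equation}
either for all $s\ge t$ or for all $s\le t$. Choose the side on which $\re\big(\bar z\,(s-t)\dot p_t\big)\le0$. For $s$ near $t$, \eqref{side} follows from $p_s=(s-t)\dot p_t+o(|s-t|)$, which holds uniformly in $t$. For the other $s$, injectivity and compactness bound $|p_s|$ from below. This proves the claim.

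The square of \eqref{root} has modulus $|z-p_s|/|1-\overline{p_s}z|\le1$, and $m$ and $\Pi$ have degree at most two. So on the chosen side, for either value of $e^{i\theta}=\sqrt z$,
$$|m(\eta_s)|+|\Pi(\eta_s)|\le\frac{C}{|z|+|s-t|}.$$
The exponentials in \eqref{future} or \eqref{past} are then at most $C|z|^{-C}$. Thus $\zeta^0$ and $\zeta^1$ have at worst poles at $0$, of order bounded independently of $t$. In other words, the Fourier coefficients $\zeta_k(t)$ vanish for all sufficiently negative $k$. Since $\zeta_{-k}=(-1)^k\overline{\zeta_k}$, they vanish for all large $|k|$.

\emph{Step 3: the top mode.} The angle of $F(t)^{-T}\xi$ moves with velocity $\frac q2-\im(de^{-2i\theta})$. So \eqref{future} gives, in the sense of distributions,
\begin{equation}\label{adj}
\partial_t\zeta+\Big(\frac q2-\im(de^{-2i\theta})\Big)\partial_\theta\zeta+m\zeta=-\nu(dt,e^{i\theta}).
\end{equation}
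Suppose that the largest $J$ for which $\zeta_J$ is not almost everywhere zero satisfies $J\ge1$. The mode $J+2$ of \eqref{adj} reads
$$\Big(\frac J2\,\overline{d(t)}+m_2\Big)\zeta_J(t)=0 .$$
By \eqref{nonres} the first factor never vanishes, a contradiction. Since $\zeta$ is right-continuous in $t$, it is therefore independent of $\theta$ for every $t$. It is a real function $\zeta(t)$ of bounded variation with $\zeta(T)=0$, and \eqref{future} and \eqref{past} give
$$\nu(dt,\eta)=-d\zeta-m(\eta)\zeta\,dt\ \text{ on }(0,T],\qquad\nu(\{0\},\eta)=G_0-\zeta(0).$$

If $m_1\ne0$, the first Fourier mode of the identity on $(0,T]$ shows that $\zeta=0$. Then $\nu$ is a multiple of the functional $H\mapsto q(H(0))$, which vanishes on $\cB_T$. If $m_1=0$, then $m=\ell(\Pi)$, and for $H\in\cB_T$ we get
$$\langle\nu,H\rangle=-\int_{(0,T]}q(H)\,d\zeta-\int_0^T\ell(H)\,\zeta\,dt=0$$
by \eqref{compat} and integration by parts.
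\end{proof}

Nesting lets us add as many of these infinitesimal changes as we like. A step of size $h$ increases $N^2$ by only $O(h^2)$, so the total cost can be made small.

\begin{prop}\label{control}
Let $L^0,L^1\in\cU_T^*$ and $\delta>0$. There is $\omega_0\in\cD_*$ with $N(\omega_0)<\delta$ whose solution driven by $L^0$ is smooth on $[0,T]$ and has central gradient within $\delta$ of $L^1$.
\end{prop}

\begin{proof}
Consider the pairs $(L,c)$ such that $L$ is the central gradient of a smooth solution on $[0,T]$, driven by $L^0$, whose datum lies in $\cD_*$ and has $N^2\le c$. Let $\cC\subset\cB_T\times[0,\infty)$ be the closure of this set. It contains $(L^0,0)$, and we must show that it contains $(L^1,0)$.

Let $(L,c)\in\cC$ and $g\in\cD_*$. We claim that for small $h>0$ the set $\cC$ contains a point
\begin{equation}\label{tangent}
\big(L+h\,\cT_Lg+O(h^2),\ c+h^2N(g)^2\big).
\end{equation}
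Take solutions $\omega^j$ whose pairs $(L_j,c_j)$ converge to $(L,c)$. By Lemma \ref{nest}(a), the solution with datum $hg$ driven by $L_j$ exists for large $j$, and its central gradient converges to \eqref{firstvar}. Insert it into $\omega^j$ by Lemma \ref{nest}(b). For small $r$ the two data have disjoint supports and their sum lies in $\cD_*$. The quantity $N^2$ is invariant under dilations and subadditive for disjoint supports. Letting $r\to0$ and then $j\to\infty$ proves the claim.

The rest is a flow-invariance argument of Nagumo type. Any two points of $\cU_T^*$ are joined by a polygonal line in it. So it is enough to prove that if $(L,0)\in\cC$ and the segment $\{L+sH:0\le s\le1\}$ lies in $\cU_T$, then $(L+H,0)\in\cC$. Let $\eps>0$ be smaller than the distance from this segment to $\cB_T\setminus\cU_T$, and put
$$\mathcal M=\big\{(s,L',c)\in[0,1]\times\cC:\ \|L'-L-sH\|+c\le\eps s\big\}.$$
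With the sum of the three distances, $\mathcal M$ is a nonempty complete metric space. Fix $0<\kappa<(1+\|H\|+\eps)^{-1}$. Since the coordinate $s$ is bounded and continuous, Ekeland's principle \cite{Ek} gives a point $Q=(s,L',c)\in\mathcal M$ such that
$$s(Q')\le s+\kappa\operatorname{dist}(Q,Q')\qquad\text{for all }Q'\in\mathcal M .$$

Suppose $s<1$. Since $L'\in\cU_T$, Lemma \ref{dense} gives $g$ with $\|\cT_{L'}g-H\|<\eps/2$. For small $h$, \eqref{tangent} then gives $Q'\in\mathcal M$ with $s(Q')=s+h$ and $\operatorname{dist}(Q,Q')\le(1+\|H\|+\eps)h$. This contradicts the choice of $\kappa$. Hence $s=1$, and we conclude by letting $\eps\to0$.
\end{proof}

\subsection{Rearranging the vorticity}

In view of Proposition \ref{control}, we now treat the admissible path as something we may choose, and we work with \eqref{lag}. We need a version of \eqref{stab} which keeps track of the deformation. When $\|P_\gamma\|=\lambda$, the symbol of $\nabla V_\gamma$ reaches size $\lambda^2$. It does so only in a narrow sector, and we lose just one power of $\lambda$.

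\begin{lemm}\label{unif}
Suppose that $\|P_\gamma\|\le2\lambda$, with $\lambda\ge1$. Then for $k=4,5$,
\begin{equation}\label{Vinf}
\|V_\gamma f\|_{W^{k-1,\infty}}\le C\int(1+|\xi|)^{k-1}|\widehat{V_\gamma f}|\,d\xi\le C\lambda\|f\|_k .
\end{equation}
If $w$ solves \eqref{lag} and $w^a$ solves it up to an error $f$, then $e=w-w^a$ satisfies
\begin{equation}\label{stab2}
\Big|\frac d{dt}\|e\|_4\Big|\le C\lambda\big(1+\|w^a\|_5+\|e\|_4\big)\|e\|_4+\|f\|_4 .
\end{equation}
The constants depend only on $R$.
\end{lemm}

\begin{proof}
If $P_\gamma$ has eigenvalues $\mu^{\pm1}$, then
\begin{equation}\label{angles}
\int_0^{2\pi}\frac{d\theta}{|P_\gamma e^{i\theta}|^{2}}=2\pi,\qquad
\int_0^{2\pi}\frac{d\theta}{|P_\gamma e^{i\theta}|^{4}}=\pi(\mu^2+\mu^{-2}).
\end{equation}
The second identity and the Cauchy--Schwarz inequality give \eqref{Vinf}. In the same way, the inhomogeneous Littlewood--Paley blocks $v_j$, $j\ge0$, of $v=\nabla^4V_\gamma f$ satisfy
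$$\sum_j\|v_j\|_{L^\infty}^2\le C\lambda^2\|f\|_4^2 .$$
Let $g_k$ be the blocks of a function $g$. For fixed $k$, the products $v_jg_k$ with $j>k+3$ have Fourier supports of bounded overlap. Using Cauchy--Schwarz for the remaining $j$, we get $\|vg_k\|_{L^2}\le C\lambda\sqrt{k+1}\,\|f\|_4\|g_k\|_{L^2}$. Summing in $k$,
\begin{equation}\label{top}
\|(\nabla^4V_\gamma f)\,g\|_{L^2}\le C\lambda\|f\|_4\|g\|_{H^1}.
\end{equation}

The equation for $e$ is
$$\partial_te+V_\gamma w\cdot\nabla e+V_\gamma e\cdot\nabla w^a=R_Fe-f .$$
In $\dot H^{-1}$, write both bilinear terms as divergences and use \eqref{Vinf}. In $\dot H^4$, the term $V_\gamma w\cdot\nabla\nabla^4e$ drops out of the energy identity. Terms with at most three derivatives on a velocity are bounded by \eqref{Vinf}, and the two terms with four are bounded by \eqref{top}. Finally, the norm of $R_F$ on $X^4$ is $\sup|m|$.
\end{proof}

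Fix $\delta>0$ and $0<\tau<T$. From now on we take $F(0)=P_{1/2}^{-1}$, so that $\gamma(0)=\frac12$. Put $\mathcal A=\{\frac14<|z|<1\}$; the center of the disc is reserved for Lemma \ref{hold}. Let $\cS\subset X^\infty$ be the set of all states $w(t_1)$, where:
\begin{itemize}
\item $0<t_1<\tau$, and $L$ is an admissible path on $[0,t_1]$ with shape curve in $\mathcal A$;
\item $w=\omega\circ F$, and $\omega$ is a smooth solution on $[0,t_1]$ driven by $L$ with $N(\omega(0))<\delta$.
\end{itemize}
Let $\overline\cS$ be the closure of $\cS$ in $X^4$. We will use two observations.

\smallskip
\emph{Openness.} If $w\in\cS$, then every element of $X^\infty$ close enough to $w$ in $X^4$ is also in $\cS$, with the same $L$ and $t_1$. This follows from \eqref{stab2}, by solving backward in time. In particular $\cS\cap\cD$ is dense in $\overline\cS$.

\smallskip
\emph{Fast links.} Finitely many disjoint compact arcs do not disconnect an open annulus. So the shape curve can be prolonged, as a regular embedded $C^1$ arc in $\mathcal A$, to end with any given such arc disjoint from it. The linking piece can be traversed in an arbitrarily short time, with speed above $2|m_2|$, and matching any given speeds above $2|m_2|$ at its two ends. Apply \eqref{stab2} with a constant $w^a$. Along the link $w$ changes in $X^4$ by at most a constant times the duration, and the constant depends only on $w(t_1)$ and on the link as a set.

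\smallskip
By a \emph{shear} we mean a map which, in some rotated Cartesian coordinates, has the form
$$\Phi(x)=(x_1,\,x_2-\psi_0'(x_1)),\qquad\psi_0\in C_c^\infty(\R),\quad\int\psi_0=0 .$$

\begin{lemm}\label{shear}
If $w\in\overline\cS$ and $\Phi$ is a shear, then $w\circ\Phi\in\overline\cS$.
\end{lemm}

\begin{proof}
Composition with $\Phi$ is bounded on $X^4$ (on $\dot H^{-1}$, by duality), so we may assume $w\in\cS\cap\cD$. Let $\psi(x)=\psi_0(x_1)\chi(x_2)$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. For $\lambda\ge1$ define $\gamma_\lambda\in\DD$ and $g_\lambda\in\cD$ by
$$|P_{\gamma_\lambda}\xi|^2=\lambda^{-2}\xi_1^2+\lambda^2\xi_2^2,\qquad
g_\lambda(x)=\eps\lambda^{-1}(\Delta\psi)(x_1,\lambda^{-2}x_2).$$
Since $\int\psi_0=0$, the function $\Delta\psi$ is the $x_1$-derivative of a test function. It follows that $\|g_\lambda\|_5\le C\eps$ uniformly in $\lambda$. On the other hand,
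$$V_{\gamma_\lambda}g_\lambda=\eps\lambda\,\nabla^\perp\big(\psi(x_1,\lambda^{-2}x_2)\big),$$
so that
\begin{equation}\label{gen}
V_{\gamma_\lambda}g_\lambda=\eps\lambda\,(0,\psi_0'(x_1))\qquad\text{for }|x_2|\le\lambda^2 .
\end{equation}

Fix a small $\eps>0$. By openness, $w+g_\lambda\in\cS$ for all $\lambda$, with the same path as $w$. We now let $\lambda\to\infty$, and allow constants to depend on $\eps$, $w$ and $\psi$. For large $\lambda$ the point $\gamma_\lambda$ is farther from the origin than the whole shape curve. Go to it by a link so fast that the state changes by $o(1)$. Then move radially outward at speed $2|m_2|+1$ for a time $1/(\eps\lambda)$. The total time stays below $\tau$. On the last piece,
\begin{equation}\label{near}
|P_{\gamma}\xi|=\big(1+O(\lambda^{-1})\big)|P_{\gamma_\lambda}\xi|\qquad\text{uniformly in }\xi,
\end{equation}
because $\big|\frac d{dt}\log|F^{-T}\xi|\big|\le|d|$.

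Measure $t$ from the start of the last piece, and set
$$w^a=w^t+g_\lambda,\qquad w^t(x)=w\big(x_1,\,x_2-\eps\lambda t\,\psi_0'(x_1)\big).$$
The functions $w^t$ are bounded in every $C^k$ and are supported in a fixed compact set. By \eqref{gen}, $\partial_tw^t+V_{\gamma_\lambda}g_\lambda\cdot\nabla w^t=0$ for large $\lambda$. So the error of $w^a$ in \eqref{lag} is
$$f=V_\gamma w^t\cdot\nabla w^a+(V_\gamma-V_{\gamma_\lambda})g_\lambda\cdot\nabla w^a-R_Fw^a+V_{\gamma_\lambda}g_\lambda\cdot\nabla g_\lambda .$$

The first identity in \eqref{angles} and the rapid decay of $\widehat{w^t}$ give $\|V_\gamma w^t\|_{W^{4,\infty}}=O(1)$. By \eqref{near} and \eqref{Vinf}, $\|(V_\gamma-V_{\gamma_\lambda})g_\lambda\|_{W^{4,\infty}}=O(1)$. Since $\|w^a\|_5=O(1)$, the first three terms of $f$ are $O(1)$ in $X^4$. The last term equals $\eps^2\lambda^{-2}G(x_1,\lambda^{-2}x_2)$, where $G=\nabla^\perp\psi\cdot\nabla\Delta\psi\in\cD$. Its $H^4$ norm is $O(\lambda^{-1})$, and the square of its $\dot H^{-1}$ norm is
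$$C\lambda^2\int\frac{|\hat G(\xi)|^2}{\lambda^4\xi_1^2+\xi_2^2}\,d\xi=o(\lambda^2)$$
by dominated convergence.

Thus $\|f\|_4=o(\lambda)$ on an interval of length $1/(\eps\lambda)$. By \eqref{stab2} the solution exists on this interval and ends at $w\circ\Phi+g_\lambda+o(1)$. This state is in $\cS$ and lies within $C\eps+o(1)$ of $w\circ\Phi$, with $C$ depending only on $\psi$. Since $\eps$ is arbitrarily small, the lemma follows.
\end{proof}

\begin{lemm}\label{rearr}
Let $w_*\in\cS\cap\cD$, and let $Z$ be a compactly supported function equimeasurable with $w_*$. There are $w_j\in\cS$, bounded in $L^\infty$, with $w_j\to Z$ in $L^2\cap\dot H^{-1}$.
\end{lemm}

\begin{proof}
Let $Q$ be a square whose interior contains both supports. By matching the sets on which the two functions take values in the same short interval, $Z$ is an $L^\infty$ limit of functions $w_*\circ\sigma$ with $\sigma:Q\to Q$ measure preserving. By Brenier and Gangbo \cite{BG}, every such $\sigma$ is an $L^2(Q)$ limit of time-one maps $\Phi$ of smooth, time-dependent, divergence-free fields supported in the interior of $Q$. So $Z$ is an $L^2$ limit of functions $w_*\circ\Phi$. All these functions have mean zero and support in $Q$, so the convergence also holds in $\dot H^{-1}$. It remains to see that $w_*\circ\Phi\in\overline\cS$.

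This is the familiar approximation of area-preserving maps by shears; compare \cite{T}. On a large disc, approximate the stream function generating $\Phi$, with any fixed number of spatial derivatives, by a polynomial in $x$ with coefficients continuous in $t$. A polynomial is a sum of polynomials each depending on one linear coordinate, and on the disc the Hamiltonian flows of these agree with shears. The Lie--Trotter formula now gives finite compositions $\Phi_n$ of shears with $\Phi_n^{\pm1}\to\Phi^{\pm1}$ in $C^4(Q)$. For large $n$ the functions $w_*\circ\Phi_n$ are supported in $Q$, and they converge to $w_*\circ\Phi$ in $X^4$. They lie in $\overline\cS$ by Lemma \ref{shear}.
\end{proof}

The last lemma switches $R$ off. Consider
\begin{equation}\label{euler}
\partial_t\bar w+V_0\bar w\cdot\nabla\bar w=m_0\bar w .
\end{equation}
Since $V_0=\nabla^\perp\Delta^{-1}$, the function $e^{-m_0t}\bar w$ solves the Euler equation after a change of time. Hence data in $X^\infty$ have global smooth solutions.

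\begin{lemm}\label{hold}
Let $w_1\in\cS$ be reached at time $t_1$ with the path $L$, and let $\bar w$ solve \eqref{euler} with $\bar w(t_1)=w_1$. For every $\eps>0$ there are an admissible extension of $L$ to $[0,T]$ and a time $t_*\in(t_1,\tau)$ such that $w$ is smooth on $[0,T]$, $\alpha(t_*)\in2\pi\mathbb Z$, and
$$\|w(t)-\bar w(t)\|_4+|\gamma(t)|<\eps\qquad\text{for }t_*\le t\le T .$$
\end{lemm}

\begin{proof}
Let $0<\rho<\frac18$. Fix a link which stays in $\{|z|>2\rho\}$ until it ends at the point $2\rho$, moving in the direction $i$. Traverse it during $[t_1,t_2]$, where $t_2<\tau$, and then follow the spiral
$$\gamma(t)=\varrho(t)e^{iM(t-t_2)},\qquad\varrho(t)=\rho\Big(2-\frac{(t-t_2)^2}{T^2}\Big),\qquad t_2\le t\le T .$$
Since $\varrho$ is strictly decreasing and $\dot\varrho(t_2)=0$, this gives an admissible path for large $M$. We will choose $\rho$ small, then $t_2-t_1$ small, and then $M$ large. On the spiral, \eqref{shape} gives
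\begin{equation}\label{spin}
\dot\alpha=\frac q2+M\kappa,\qquad\kappa=\frac{\varrho^2}{1-\varrho^2}\ge\rho^2 .
\end{equation}

We claim that $q$ is bounded uniformly in $M$. If $m_1\ne0$, it is constant after time $t_1$. Suppose $m_1=0$. By \eqref{compat}, $q(t_2)$ is bounded in terms of the length of the shape curve up to time $t_2$. Put $\vartheta=2\alpha+M(t-t_2)$. Then on the spiral
$$\dot q=m_0q+\frac{4\im\big(m_2e^{i\vartheta}(\dot\varrho+iM\varrho)\big)}{1-\varrho^2},\qquad
iMe^{i\vartheta}=\frac{\frac d{dt}e^{i\vartheta}-iq\,e^{i\vartheta}}{1+2\kappa}.$$
Insert the second identity into the first and integrate by parts. This gives $|q(t)|\le C+C\int_{t_2}^t|q|$ with $C$ independent of $M$, and the claim follows.

By \eqref{spin} and another integration by parts, $\int_{t_2}^te^{ik\alpha}ds\to0$ uniformly in $t$ as $M\to\infty$, for $k=\pm1,\pm2$. Let $R_\alpha$ have symbol $m(e^{i\alpha}\xi)$. Since $\bar w\in C^1([t_1,T];X^5)$, the corrector
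$$w^c(t)=\int_{t_2}^t(R_{\alpha(s)}-m_0)\bar w(s)\,ds$$
tends to zero in $C([t_2,T];X^5)$. The symbols of $R_F-R_\alpha$ and $\nabla(V_\gamma-V_0)$ are $O(\rho)$. Therefore $\bar w+w^c$ solves \eqref{lag} on $[t_2,T]$ with an error of size at most $C\rho+o(1)$ in $X^4$, where $C$ depends only on $\bar w$ and $R$. The difference $w(t_2)-\bar w(t_2)$ is small when $t_2-t_1$ is small, uniformly in $M$. Now \eqref{stab2} with $\lambda=1$ gives the estimate on $[t_2,T]$. Finally, by \eqref{spin}, for large $M$ the angle $\alpha$ passes through $2\pi\mathbb Z$ at some $t_*\in(t_2,\tau)$.
\end{proof}

\subsection{Conclusion of the proof}

Call a datum in $\cD$ \emph{prepared on $[0,T]$} if its solution of \eqref{ER} is smooth on $[0,T]$ and, after a translation, the datum lies in $\cD_*$ and the central gradient lies in $\cU_T^*$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: choice of $T$.} Approximate $\bar\omega_0$ by an element of $\cD$, and put the origin outside its support. By adding a small, suitably rotated element of $\cD_*$, we may assume that the initial strain at the origin is not on the ray $\{-s\,\overline{m_2}:s\ge0\}$. By local existence and Lemma \ref{adm}(b), this datum is prepared on $[0,T]$ for all small $T$. It therefore suffices to prove the following.

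\smallskip
\emph{Claim: If $\bar\omega_0$ is prepared on $[0,T]$, then for all $\delta$, $W$ and $\eps$ the conclusion of the theorem holds with this $T$, and with $\omega_0$ again prepared on $[0,T]$.}

\smallskip
We prove the claim with $3\delta$ in place of $\delta$, and with $C\eps$ on the right of \eqref{zoom}, where $C$ depends only on $m_0$ and $T$. Define $\cS$ using $\delta$ and a time $\tau<\eps$ with $\tau\|W\|_{L^\infty}<\eps$.

\emph{Step 2: large vorticity.} Take an admissible path $L$ on $[0,\tau/2]$ whose shape curve runs radially outward from $\frac12$. By Lemma \ref{adm}(c) there is another admissible path whose final vorticity differs from that of $L$ by as much as we like. Apply Proposition \ref{control} to these two paths. The vorticity of a central gradient is $q(L)+\omega(t,x(t))$, so $\cS$ contains functions with arbitrarily large supremum norm. By openness there is $w_*\in\cS\cap\cD$ with $\|w_*\|_{L^\infty}>2\|W\|_{L^\infty}$. Its range contains $c_0+W(\overline B)$ for some constant $c_0$.

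\emph{Step 3: the profile.} Divide $B$ into finitely many sets $A_i$ of positive measure, on each of which $W$ is within $\eps$ of one of its values $W_i$. If $W$ is radial, use concentric annuli and a central disc. The sets $\{|w_*-c_0-W_i|<\eps\}$ are open and nonempty. For small $r_0$ they therefore contain disjoint bounded subsets of measure $r_0^2|A_i|$. Move the values of $w_*$ on the $i$-th subset to $r_0A_i$, and move its remaining values on a large disc to an annulus surrounding $r_0B$. This gives a compactly supported $Z$, equimeasurable with $w_*$, such that
$$|Z(r_0x)-c_0-W(x)|\le2\eps\qquad\text{for almost every }x\in B .$$
If $W$ is radial, we use radial monotone rearrangement on each piece, so that $Z$ is radial.

Take $w_j\to Z$ from Lemma \ref{rearr}, reached at times $t_j<\tau$. Let $\bar w_j$ solve \eqref{euler} with $\bar w_j(t_j)=w_j$. Suppose first that $W$ is radial, so that $Z$ is a steady solution of the Euler equation. We use Yudovich's stability theorem \cite{Y}: for Euler flows with vorticities bounded in $L^2\cap L^\infty$, convergence of the velocities in $L^2$ at the initial time implies their convergence in $L^2$ uniformly on bounded time intervals. Since the $L^2$ norm of the vorticity is conserved and $w_j\to Z$ in $L^2$, the vorticities converge in $L^2$ as well. Thus
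$$\sup_{t_j\le t\le T}\|\bar w_j(t)-e^{m_0(t-t_j)}Z\|_{L^2}\to0 .$$
For general $W$ we use only that $\bar w_j(t)$ is close to $Z$ when $j$ is large and $t$ is close to $t_j$.

Fix a large $j$ and apply Lemma \ref{hold} with a sufficiently small tolerance. Its proof allows $t_*$ to be as close to $t_j$ as we wish. In the original coordinates the solution is $\omega'(t,x)=w(t,P_\gamma e^{-i\alpha}x)$. We obtain an admissible path $L$ on $[0,T]$ and a smooth solution $\omega'$ driven by it, with $N(\omega'(0))<\delta$ and
\begin{equation}\label{payload}
\|\omega'(t,r_0\,\cdot\,)-c'(t)-e^{m_0t}W\|_{L^2(B)}<C\eps,\qquad c'(t)=c_0e^{m_0(t-t_j)} .
\end{equation}
This holds at $t=t_*$, and on all of $[t_*,T]$ if $W$ is radial. By \eqref{stab} and density we may assume $\omega'(0)\in\cD$.

\emph{Step 4: removing the driving flow.} Let $\bar\omega$ be the solution with datum $\bar\omega_0$, and let $L^0\in\cU_T^*$ be its central gradient. Proposition \ref{control} gives a solution $\omega''$ driven by $L^0$, with $\omega''(0)\in\cD_*$ and $N(\omega''(0))<\delta$, whose central gradient is as close to $L$ as we like. By Lemma \ref{nest}(a), we may assume that $\omega'$ is driven by this central gradient and still satisfies \eqref{payload}.

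Using Lemma \ref{nest}(b), insert $\omega'$ into $\omega''$ at a small scale $r_1$. Then insert the result into $\bar\omega$ at a small scale $r_2$. We get a smooth solution $\omega$ of \eqref{ER} on $[0,T]$ with datum
$$\omega_0=\bar\omega_0+\omega''\Big(0,\frac{\cdot}{r_2}\Big)+\omega'\Big(0,\frac{\cdot}{r_1r_2}\Big).$$
The norm $N$ is invariant under dilations, while the other two parts of the $Y$ norm scale like $r_2^2$. So $\|\omega_0-\bar\omega_0\|_Y<3\delta$ for small $r_2$.

Let $\bar x$ and $x''$ be the trajectories from the origin for $\bar\omega$ and $\omega''$. Put $x(t)=\bar x(t)+r_2x''(t)$ and $r=r_0r_1r_2$. On the disc $x(t)+rB$, the contributions of $\bar\omega$ and $\omega''$ differ arbitrarily little from functions of $t$ alone. Hence \eqref{payload} gives \eqref{zoom}.

Finally, fix a point $x_0\ne0$ so close to the origin that $\bar\omega_0$ vanishes near $x_0$ and the velocity gradient of $\bar\omega$ along the trajectory from $x_0$ is still in the open set $\cU_T^*$. This trajectory stays at a positive distance from $\bar x(t)$. As $r_2\to0$, the inserted velocity tends to zero uniformly, and its gradient tends to zero uniformly away from $\bar x(t)$. So for small $r_2$ the datum $\omega_0$ is prepared, with $x_0$ as the new origin. This proves the claim and the theorem.
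\end{proof}

\emph{Remark:} The restriction to $|k|\le2$ in \eqref{symbol} matters in Step 2 of Lemma \ref{dense}. For symbols of higher degree, our bounds do not exclude an essential singularity at $z=0$.

\section{Application to weak solutions and to magnetohydrodynamics}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $u^a$ be a smooth solution and $u$ a weak solution on $[0,T]$. Since $u\in L^\infty H^1$ and $\partial_tu\in L^\infty H^{-1}$, we have $u\in C([0,T];L^2)$, and the energy identity for $u-u^a$ is justified. It gives
$$\sup_{0\le t\le T}\|u(t)-u^a(t)\|_{L^2}\le C\|\omega_0-\omega_0^a\|_Y,$$
where $C$ depends only on $u^a$, $T$ and $R$. For fixed $r$, the integral in \eqref{semi} is a bounded linear functional of $u\in L^2$, uniformly in $x$. So a lower bound for $[\omega(t)]$ obtained from \eqref{zoom}, with $W$ a multiple of $\varphi$, persists for \emph{all} weak solutions whose data lie in some neighborhood in $Y$.

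(i) Let $O_n$ be the interior of the set of data all of whose weak solutions on $[0,1/n]$ satisfy $\int_0^{1/n}[\omega]\,dt>n$. By Theorem \ref{main} and the preceding paragraph, $O_n$ is dense in $Y$. The set $\bigcap_nO_n$ is residual and has the required property.

(ii) By Step 1 above, any ball in $Y$ contains a datum prepared on some interval $[0,T]$. Apply the claim repeatedly with this $T$. We obtain a decreasing sequence of closed balls inside the given one, with prepared centers and radii tending to zero. We may arrange that, for $n\ge2$, every weak solution with datum in the $n$-th ball has $[\omega(t)]>n$ on $[T/n,T]$. The common point of these balls is the required datum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mhd}]
Let $\bar u$ be the velocity given by Corollary \ref{inflation} for $R=-\partial_1^2\Delta^{-1}$. For $0<r<1$ we look for a solution of \eqref{MHD} of the form
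$$u(t,x)=r\,v(t,x/r),\qquad b(t,x)=e_1+r\,\beta(t,x/r),$$
with $v(0)=\bar u(0)$ and $\beta(0)=0$. The system becomes
\begin{align*}
\partial_tv+v\cdot\nabla v+\nabla p&=\beta\cdot\nabla\beta+r^{-1}\partial_1\beta,\\
\partial_t\beta+v\cdot\nabla\beta&=\beta\cdot\nabla v+r^{-1}\partial_1v+r^{-2}\Delta\beta .
\end{align*}

Split $\bar u=u^\flat+u^\sharp$ into the frequencies below and above $r^{1/2}$, and set $\beta^a=-r\,\partial_1\Delta^{-1}u^\sharp$. As $r\to0$, we have $u^\flat\to0$ in $C([0,T];H^k)$ and $\beta^a=O(r^{1/2})$ in $C^1([0,T];H^k)$, for every $k$. Moreover,
$$r^{-1}\partial_1\beta^a=Ru^\sharp,\qquad r^{-1}\partial_1\bar u+r^{-2}\Delta\beta^a=r^{-1}\partial_1u^\flat .$$
So $(\bar u,\beta^a)$ solves the system with errors which are $o(1)$ in $H^4$, apart from the term $r^{-1}\partial_1u^\flat$ in the second equation.

Let $\mathcal E=\|v-\bar u\|_{H^4}^2+\|\beta-\beta^a\|_{H^4}^2$. In the energy identity for $\mathcal E$, the two coupling terms containing $r^{-1}\partial_1$ cancel, as do the two top-order terms containing $\beta\cdot\nabla$. After an integration by parts, the exceptional error contributes at most
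$$2r^{-1}\|u^\flat\|_{H^4}\|\nabla(\beta-\beta^a)\|_{H^4}\le\|u^\flat\|_{H^4}^2+r^{-2}\|\nabla(\beta-\beta^a)\|_{H^4}^2,$$
and the last term is absorbed by the dissipation. Hence
$$\frac{d\mathcal E}{dt}\le C(1+\mathcal E^{1/2})\,\mathcal E+o(1),\qquad\mathcal E(0)=O(r),$$
with $C$ independent of $r$. For small $r$ the solution is therefore smooth on $[0,T]$, and $\curl v\to\curl\bar u$ uniformly.

Finally, $\omega(t,x)=(\curl v)(t,x/r)$. This dilation does not increase the $Y$ norm and does not decrease $[\,\cdot\,]$. Having applied Corollary \ref{inflation} with $K+1$ in place of $K$, we obtain \eqref{big}.
\end{proof}

\end{document}
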